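\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newcommand{\proof}{\noindent{\sc Proof. }}
\newcommand{\fin}{\hfill$\Box$\par\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title{Non-Standard Uniserial Modules\\ and the Continuum Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The continuum hypothesis is shown to be equivalent to the statement that
every uniserial module over the ring of entire functions is standard. The
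same is true for the profinite integers and for $\ell^\infty$. The proof
constructs, in ZFC, non-trivial cocycles of every degree over ultraproducts.
It determines how many generators a non-standard uniserial module over these
rings can need, and the largest self-injective dimension of their
localizations.
\end{abstract}

\section*{Introduction}

A uniserial module over a valuation domain is non-standard if it is not a
subquotient of the quotient field. Shelah \cite{Sh1} proved that such modules
exist. They gave the negative answer to Kaplansky's question whether every
valuation ring is a homomorphic image of a valuation domain \cite{FS,FSh},
and Osofsky \cite{O2} found a direct construction. The problem then became to
decide which rings have them.

Eklof and Shelah \cite{ES1,ES2} studied this problem for valuation domains of
cardinality $\aleph_1$, using an invariant $\Gamma(J/R)$ which records the
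failure of completeness along $J$. They proved that it decides the question
if V = L, and that it does so in ZFC whenever its value is $0$ or $1$.
Independence was thus confined to rings built from a stationary,
co-stationary subset of $\omega_1$, which they did not regard as natural.
They left the higher cardinals aside.

As far as we know, all previous examples are over rings constructed for the
purpose. Here we answer the question for three classical rings. Let $\Lambda$
be the ring $\E$ of entire functions, the ring $\hat\Z=\prod_p\Z_p$, or the
ring $\ell^\infty$ of bounded complex sequences. The localizations of
$\Lambda$ at primes are valuation domains, and each uniserial
$\Lambda$-module is a module over one of them, so one can ask whether it is
standard. For $\E$ this means being a subquotient of the field of meromorphic
functions. Our main result is that

\begin{quote}
{\em $\Lambda$ has a non-standard uniserial module if and only if the
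continuum hypothesis fails.}
\end{quote}

\noindent
So independence does reach natural rings, and CH, which had been a means of
producing non-standard modules, here excludes them. More precisely
(Theorem~\ref{spectrum}), the minimal numbers of generators of the
non-standard uniserial $\Lambda$-modules are exactly the regular cardinals
$\kappa$ with $\aleph_2\le\kappa\le2^{\aleph_0}$. A case of Kaplansky's
question is likewise equivalent to CH (Theorem~\ref{kap}). In higher degrees
the method computes the continuum (Theorem~\ref{injdim}):

\begin{quote}
{\em for finite $m\ge1$, $2^{\aleph_0}=\aleph_m$ if and only if the largest
self-injective dimension of a localization of $\Lambda$ at a prime is $m+1$.}
\end{quote}

\noindent
The later sections treat divisible modules, where the dominating number
enters, and extend the criterion of \cite{ES1} under V = L from $\aleph_1$ to
precisely those regular uncountable cardinals which are not weakly compact.

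The central step is Theorem~\ref{main}. We write down a cochain first, and
then find an ultrafilter which makes it a cocycle and defeats all possible
trivializations at once. No prediction principle is needed. The use of
independent functions to build ultrafilters is due to Kunen \cite{K1} and
Shelah \cite[VI.3]{Sh2}. That the failure of CH makes ultrapowers diverse is
the theme of Farah and Shelah \cite{FaS}.

Osofsky \cite{O1} discovered that projective dimensions can depend on the
continuum, and C.~U.~Jensen \cite{J2} showed that the global dimension of
$\E$ does. In those results, as in Mitchell's theorem on derived limits
\cite{M}, the coefficients of the cohomology may be chosen at will. Here the
ring prescribes them, and for prescribed coefficients a large continuum is in
general not enough: all higher limits of the Marde\v si\'c--Prasolov system
can vanish \cite{BLH}.

\section*{Preliminaries}

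Rings are commutative, and $R^*$ is the group of units of $R$. A module is
{\em uniserial} if its submodules form a chain. A {\em valuation ring} is a
ring which is uniserial over itself, and a {\em valuation domain} is one
without zero divisors; fields are allowed. A uniserial module $U$ over a
valuation domain with quotient field $Q$ is {\em standard} if $U\cong J/A$
for submodules $A\subseteq J\subseteq Q$. The least number of generators of
$U$ is denoted $\gen U$. If $U$ is not cyclic, this is an infinite regular
cardinal.

By a {\em chain} $\G=(G;G_\sigma)$ of length $\delta$ we mean an abelian
group $G$ with a decreasing sequence of subgroups $G_\sigma$
($\sigma<\delta$). Its restriction to a set $X$ of indices is $\G|X$. For
$u=\{\sigma_0<\dots<\sigma_n\}$ let $u^k=u\setminus\{\sigma_k\}$. An
{\em $n$-cochain} is a function $c\colon[\delta]^{n+1}\to G$; in particular a
$(-1)$-cochain is an element of $G$. Put
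$$dc(u)=\sum_k(-1)^kc(u^k).$$
For $n\ge0$ write $c\equiv c'$ if $c(u)-c'(u)\in G_{\min u}$ for all $u$. A
cochain $e$ is a {\em cocycle} if $de\equiv0$, and a {\em coboundary} if
$e\equiv dc$ for some $c$. The quotient group is $H^n(\G)$.

A $0$-cocycle is called a {\em thread}; it is a coboundary when it has a
limit in $G$. For $n\ge1$ we have $H^n(\G)=\varprojlim^nG/G_\sigma$. The
groups $H^n(\G)$ are unchanged by restriction to a cofinal set of indices
(see \cite{J1,M}). They vanish if $\delta$ is zero or a successor.

Let $R$ be a valuation domain and $\kappa$ an infinite regular cardinal.
Given non-zero non-units $r_\sigma$ ($\sigma<\kappa$) such that the ideals
$r_\sigma R$ strictly decrease, let
$$J=\bigcup_{\sigma<\kappa}r_\sigma^{-1}R.\leqno(*)$$
We call $(R;r_\sigma R)$ the {\em additive chain} and $(R^*;1+r_\sigma R)$
the {\em multiplicative chain}. A $1$-cocycle $e$ of the latter defines a
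uniserial module $U_e=\bigcup Ra_\sigma$ as a direct limit, with
$\Ann(a_\sigma)=r_\sigma R$ and
$$a_\sigma=e(\sigma,\tau)\,r_\tau r_\sigma^{-1}a_\tau\qquad(\sigma<\tau).
\leqno(\dag)$$
The $U_e$ are the uniserial modules of {\em type $J/R$} (cf.\
\cite{BS,ES2}). Clearly $\gen U_e=\kappa$, and $U_e$ is divisible if $J=Q$.
The next lemma is known; we include the proof since we need it for arbitrary
$\kappa$.

\begin{lemma}\label{test}
(i) $U_e$ is standard if and only if $e$ is a coboundary.

(ii) Let $U$ be any non-standard uniserial $R$-module, and $\kappa=\gen U$.
Then there are a sequence of length $\kappa$ as in $(*)$ and a proper ideal
$A$ such that $H^1(R^*;1+r_\sigma A)\ne0$.
\end{lemma}

\proof
We begin with (ii). Write $U=\bigcup_{\sigma<\kappa}Ra_\sigma$ as a strictly
increasing union, with $0\ne Ra\subsetneq Ra_0$ for some $a$. Let $A=\Ann(a)$
and choose $r_\sigma$ with $r_\sigma a_\sigma=a$. An element annihilating
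$a_\sigma$ cannot divide $r_\sigma$, so $\Ann(a_\sigma)=r_\sigma A$. If
$\sigma<\tau$ and $a_\sigma=ba_\tau$, then $r_\sigma b-r_\tau\in r_\tau A$.
Hence $r_\tau R\subsetneq r_\sigma R$, and $(\dag)$ holds with units
$e(\sigma,\tau)$. Comparing annihilators shows that $e$ is a cocycle of
$(R^*;1+r_\sigma A)$. Suppose there were units $c_\sigma$ with
$$c_\tau-e(\sigma,\tau)c_\sigma\in\Ann(a_\sigma)\qquad(\sigma<\tau).
\leqno(\dag\dag)$$
Then $r_\sigma^{-1}\mapsto c_\sigma a_\sigma$ would define an epimorphism
$J\to U$, and $U$ would be standard. This proves (ii), and also the ``if''
part of (i).

Suppose $U_e\cong J'/A'$, with $a_\sigma$ corresponding to $q_\sigma+A'$.
Then $A'=q_\sigma r_\sigma R$. After multiplying by a scalar we have $A'=R$
and $q_\sigma=(r_\sigma c_\sigma)^{-1}$ for units $c_\sigma$. Now $(\dag)$
becomes $(\dag\dag)$.
\fin

Since the $r_\sigma^{-1}R$ are free,
$\Ext^k_R(J,N)\cong\varprojlim^k\Hom_R(r_\sigma^{-1}R,N)$ for every module
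$N$ \cite[\S4]{J1}. Take $N=R$ and use the exact sequences
$0\to r_\sigma R\to R\to R/r_\sigma R\to0$. A constant system has no higher
limits, so
$$\Ext_R^{n+1}(J,R)\cong H^n(R;r_\sigma R)\qquad(n\ge0).\leqno(**)$$

\section*{Countably Complete Rings}

\noindent{\bf Definition.} A chain is {\em countably complete} if every
countable descending sequence of cosets of its subgroups $G_\sigma$ has
non-empty intersection. A valuation domain is {\em countably complete} if the
same holds for cosets of its ideals.

\medskip
Over such a domain, the chains $(R;A_\sigma)$ and $(R^*;1+A_\sigma)$ given by
decreasing proper ideals $A_\sigma$ are countably complete. The following
combines the argument of \cite[Lemma 5]{ES1} with the induction in Goblot's
vanishing theorem \cite{G}.

\begin{lemma}\label{vanish}
Let $\G$ be a chain of length $\gamma$, and let $n\ge0$.

(i) If $H^n(\G|\delta)=0$ for all $\delta<\gamma$, then $H^{n+1}(\G)=0$.

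(ii) If $\G$ is countably complete and $\cf\gamma\le\aleph_n$, then
$H^n(\G)=0$.
\end{lemma}

\proof
(i) Given an $(n+1)$-cocycle $e$, we define $c$ with $dc\equiv e$ by
recursion on the largest element of its argument. Suppose this is done below
$\delta$. For $u\in[\delta]^{n+1}$ put
$f(u)=e(u\cup\{\delta\})+(-1)^nc(u)$. Then
$df(w)\equiv de(w\cup\{\delta\})\equiv0$. So $f\equiv db$ for an
$(n-1)$-cochain $b$ of $\G|\delta$. Set $c(v\cup\{\delta\})=b(v)$. Then
$$dc(u\cup\{\delta\})=db(u)-(-1)^nc(u)\equiv e(u\cup\{\delta\}).$$

(ii) The case $n=0$ follows from the definition. For the inductive step,
restrict to a cofinal set of order type at most $\omega_{n+1}$ and apply (i).
\fin

Countable completeness of a valuation domain need only be tested on sequences
$y_k+b_kR$ in which the $b_kR$ are non-zero and strictly decreasing. Indeed,
if ideals $A_k$ strictly decrease and $b_k\in A_k\setminus A_{k+1}$, then
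$A_{k+1}\subseteq b_kR\subseteq A_k$. The property passes to $R/P$ and to
$R_P$ for each prime $P$. For the latter, note that proper ideals of $R_P$
are ideals of $R$, and translate the cosets into $R$.

Call a valuation domain $R$ {\em dense} in a valuation domain $S\supseteq R$
if every element of $S$ is an associate of an element of $R$, and
$R/rR\to S/rS$ is bijective for all non-zero $r\in R$. A sequence
$(r_\sigma)$ in $S$ may then be taken in $R$. The additive and multiplicative
chains over $R$ have the same quotients as those over $S$, and hence the same
$H^n$ for $n\ge1$. This holds for $n=0$ too if $\bigcap r_\sigma S\ne0$.

\begin{proposition}\label{rings}
Let $\Lambda$ be $\E$, $\hat\Z$ or $\ell^\infty$.

(i) For every prime $P$, the ring $\Lambda_P$ is a discrete valuation ring or
a countably complete valuation domain.

(ii) There are valuation domains $R_i$ ($i\in\omega$), none a field, such
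that for every non-principal ultrafilter $D$ on $\omega$, some $\Lambda_P$
embeds densely in $\prod R_i/D$.
\end{proposition}

\proof
A non-principal ultraproduct over a countable set is $\aleph_1$-saturated. So
such an ultraproduct $S$ of valuation domains is countably complete. So is
any dense $R\subseteq S$. For, given cosets $y_k+b_kR$ as above, saturation
provides $y\in\bigcap(y_k+b_kS)$ and a non-zero $b\in\bigcap b_kS$; now
approximate $y$ modulo $bS$ by an element of $R$.

A prime $P$ of $\hat\Z$ determines the ultrafilter $D$ of those sets whose
characteristic functions are not in $P$. Inverting these idempotents gives
$\prod\Z_p/D$, and $\hat\Z_P$ is a localization of this ring. Conversely,
each $\prod\Z_p/D$ is a localization of $\hat\Z$ at a prime. This proves (i)
and (ii) for $\hat\Z$.

In the same way, the localizations of $\ell^\infty$ at primes are those of
the valuation domains $B_D$, where $B_D$ is the ring of bounded elements of
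$\C^\omega/D$. If $D$ is principal, $B_D=\C$. Otherwise, consider cosets
$y_k+b_kB_D$ as above. The disc $\{y\colon|y-y_{k+1}|\le|b_k|\}$ lies between
the $k$-th coset and the next, so saturation shows that $B_D$ is countably
complete. For (ii), fix a non-principal $W$ and let every $R_i$ be $B_W$.
Then $B_W^\omega/D$ is a subring of $\C^{\omega\times\omega}/(D\otimes W)$
containing $B_{D\otimes W}$, so it is a localization of $B_{D\otimes W}$ at a
prime.

Finally consider $\E$. Let $Z\subseteq\C$ be infinite, closed and discrete,
and let $D$ be a non-principal ultrafilter on $Z$. Put
$S=\prod_{z\in Z}\cO_z/D$, where $\cO_z$ is the ring of holomorphic germs at
$z$. The field $\mathcal M$ of meromorphic functions embeds in the quotient
field of $S$. Let $M_D$ be the prime ideal of entire functions which vanish
on a member of $D$. A meromorphic function is a quotient of entire functions
without common zeros, so $\E_{M_D}=\mathcal M\cap S$. By the theorems of
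Weierstrass and Mittag-Leffler, finite jets can be prescribed arbitrarily on
$Z$. Therefore $\E_{M_D}$ is dense in $S$; in fact $\E$ itself maps onto
$S/rS$ for every $r\ne0$. This proves (ii).

For (i), let $M$ be a maximal ideal of $\E$, and $Z$ the zero set of a
non-zero member of $M$. Finitely many entire functions without a common zero
generate the unit ideal \cite{H}. So the zero sets of the members of $M$,
intersected with $Z$, lie in an ultrafilter $D$ on $Z$. If $D$ is principal,
$\E_M$ is a discrete valuation ring. Otherwise $M=M_D$, and $\E_M$ is
countably complete.
\fin

If $U\ne0$ is a uniserial $\Lambda$-module, the annihilators of its non-zero
elements form a chain, and each lies in only one maximal ideal. So all lie in
the same one, $M$. Then $U$ is a $\Lambda_M$-module with the same submodules.
We call $U$ {\em standard} if it is standard over $\Lambda_M$.

\section*{Independent Functions}

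The two lemmas of this section are versions of standard facts. The first is
the construction of \cite{K1} and \cite[VI.3]{Sh2}, in topological language.
Let $\T=\mathbb R/\Z$.

\begin{lemma}\label{indep}
Let $I$ and $T$ be infinite sets with $|T|\le2^{|I|}$, and let
$X=\prod_{t\in T}X_t$ be a product of countably infinite discrete spaces.
There are points $p_i\in X$ ($i\in I$) and proper filters $\F_p$ on $I$
($p\in X$) with the following properties.

(i) $\F_p$ contains the cofinite sets, and the set
$\{i\colon p_i(t)=p(t)\}$ for each $t\in T$.

(ii) For each $f\colon I\to\T$ there are a countable set $T(f)\subseteq T$
and a countable intersection $\Omega(f)$ of dense open subsets of $X$ such
that $f[p]=\lim_{\F_p}f$ exists for $p\in\Omega(f)$, and $f[p]=f[p']$
whenever $p,p'\in\Omega(f)$ agree on $T(f)$.
\end{lemma}

\proof
By the Hewitt--Marczewski--Pondiczery theorem there is a dense set
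$\{p_i\colon i\in I\}$ in $X$. A {\em condition} is the restriction of a
point of $X$ to a finite set. For a condition $q$, the set
$I_q=\{i\colon p_i\supseteq q\}$ is infinite. Let $\F$ be maximal among the
filters which contain the cofinite sets and whose members meet every $I_q$.
Let $\F_p$ be generated by $\F$ and the $I_q$ with $q\subseteq p$. Then (i)
holds.

Say that $q$ {\em forces} $Y\subseteq I$ if $B\cap I_q\subseteq Y$ for some
$B\in\F$, and that $q$ {\em decides} $Y$ if it forces $Y$ or its complement.
Suppose $q$ does not force $Y$. Then $Y\cup(I\setminus I_q)\notin\F$. By
maximality there are $B\in\F$ and $q'$ with
$B\cap I_{q'}\subseteq I_q\setminus Y$. The left side is non-empty, so
$q\cup q'$ is a condition, and it forces $I\setminus Y$. Hence there is a
maximal antichain of conditions deciding $Y$. It is countable, since $X$
satisfies the countable chain condition.

Given $f$, choose such an antichain for each set $f^{-1}(O)$, where $O$
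ranges over a countable base of $\T$. Let $T(f)$ consist of the coordinates
they mention, and let $\Omega(f)$ consist of the points which extend a member
of each. For $p\in\Omega(f)$, the filter $\F_p$ contains each $f^{-1}(O)$ or
its complement, and $p|T(f)$ determines which. As $\T$ is compact, (ii)
follows.
\fin

The second lemma is a variant of Kuratowski's free set theorem \cite{Ku}.

\begin{lemma}\label{free}
Let $C$ be a set of ordinals whose order type is a regular cardinal
$\ge\aleph_{n+1}$. For $v\in[C]^n$ let $s(v)$ be a countable subset of
$\sup C$. Then there is $u\in[C]^{n+1}$ with
$\bigcap_{k\le n}s(u^k)\subseteq\min u$.
\end{lemma}

\proof
For $n=0$, take an element of $C$ above $s(\emptyset)$. Let $n\ge1$. Closing
off $\omega_n$ times, we find $\delta<\sup C$ of cofinality $\omega_n$ such
that $C\cap\delta$ is cofinal in $\delta$ and $s(v)\subseteq\delta$ for all
$v\in[C\cap\delta]^n$. Choose $\tau\in C\setminus\delta$ and a cofinal
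$C'\subseteq C\cap\delta$ of type $\omega_n$. Apply the inductive hypothesis
to $C'$ and $s'(v)=s(v\cup\{\tau\})\cap\delta$, obtaining $u'\in[C']^n$.
Since $s(u')\subseteq\delta$, the set $u=u'\cup\{\tau\}$ is as required.
\fin

\section*{Generic Cocycles}

\begin{theorem}\label{main}
Let $I$ be infinite, $n\ge0$, and $\kappa$ regular with
$\aleph_{n+1}\le\kappa\le2^{|I|}$. For each $i\in I$ let $K_i$ be an abelian
group with a strictly decreasing sequence of subgroups $K_{i,j}$
($j\in\omega$). Then there are a non-principal ultrafilter $D$ on $I$ and
functions $x_\sigma\colon I\to\omega$ ($\sigma\le\kappa$), with
$2x_\sigma<x_\tau$ modulo $D$ for $\sigma<\tau$, such that $H^n(\G)\ne0$ for
the chain
$$G=\prod_iK_i/D,\qquad G_\sigma=\prod_iK_{i,x_\sigma(i)}/D
\quad(\sigma<\kappa).$$
\end{theorem}

\proof
Choose $g_{i,j}\in K_{i,j}\setminus K_{i,j+1}$. A generator of a non-zero
cyclic group can be mapped into the arc $[\frac13,\frac23]$ of $\T$, and $\T$
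is divisible. So there is a homomorphism $\chi_{i,j}\colon K_i\to\T$ which
vanishes on $K_{i,j+1}$ and sends $g_{i,j}$ into that arc. Define functions
from $I$ to $\T$ by
$$\theta_{j,l}(i)=\chi_{i,j}(g_{i,l}),\qquad
y^{(j)}(i)=\chi_{i,j}(y(i))\quad\Bigl(y\in\prod_iK_i\Bigr).$$
Thus $\theta_{j,l}=0$ for $l>j$, and no limit of $\theta_{j,j}$ is zero.

Let $\Z^{(\omega)}$ be the group of finitely supported sequences $m=(m_l)$ of
integers. Apply Lemma~\ref{indep} to the space $X$ which has a coordinate
ranging over $\omega$ for each $\sigma\le\kappa$, and a separate coordinate
ranging over $\Z^{(\omega)}$ for each $u\in[\kappa]^{n+1}$. Put
$$x_\sigma(i)=p_i(\sigma),\qquad e_u(i)=\sum_lp_i(u)_l\,g_{i,l}.$$
For $y\in\prod K_i$, let $s(y)$ be the union of all $u\in[\kappa]^{n+1}$
which belong to some $T(y^{(j)})$ or to some $T(\theta_{j,l})$. This is a
countable subset of $\kappa$. Call a tuple $(u,y_0,\dots,y_n)$, with
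$u\in[\kappa]^{n+1}$ and $y_k\in\prod K_i$, a {\em test} if
$$\bigcap_{k\le n}\bigl(s(y_k)\cup u^k\bigr)\subseteq\min u.$$
We want $D$ to contain the cofinite sets and all of the following:
\begin{itemize}
\item[(a)] $\{i\colon2x_\sigma(i)<x_\tau(i)\}$, for $\sigma<\tau\le\kappa$;
\item[(b)] $\{i\colon\sum_k(-1)^ke_{w^k}(i)\in K_{i,x_{\min w}(i)}\}$, for
$w\in[\kappa]^{n+2}$;
\item[(c)] $\{i\colon e_u(i)-\sum_k(-1)^ky_k(i)\notin K_{i,x_{\min u}(i)}\}$,
for each test $(u,y_0,\dots,y_n)$.
\end{itemize}

Suppose it does. By (b), $u\mapsto e_u/D$ is an $n$-cocycle. Let $c$ be any
$(n-1)$-cochain, and represent $c(v)$ by $y_v\in\prod K_i$.
Lemma~\ref{free}, applied to $v\mapsto s(y_v)\cup v$, gives $u$ such that
$(u,y_{u^0},\dots,y_{u^n})$ is a test. By (c), the cocycle differs from $dc$
at $u$ modulo $G_{\min u}$. Hence $H^n(\G)\ne0$.

It remains to show that any finitely many of the sets (a), (b), (c) belong to
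a single filter $\F_p$. We shall define a group of candidates for $p$, and
show that each test rules out only a small proportion of them.

Let $F\subseteq\kappa+1$ be a finite set containing all the $\sigma$, $\tau$
and all elements of the $w$, $u$ which occur. Choose $L\ge1$ such that $2^L$
exceeds the number of tests which occur. Let $x\colon F\to\omega$ take the
values $L,3L,9L,\dots$ in increasing order. Let $Z$ be the countable abelian
group of all $z\colon[F\cap\kappa]^{n+1}\to\Z^{(\omega)}$ such that
$$\sum_k(-1)^kz(w^k)_l=0\quad\hbox{for all }w\in[F\cap\kappa]^{n+2}
\hbox{ and }l<x(\min w).$$
For $p\in X$ and $z\in Z$, let $p^z$ be the point which agrees with $x$ on
$F$, with $z$ on $[F\cap\kappa]^{n+1}$, and with $p$ elsewhere. By
Lemma~\ref{indep}(i), every $\F_{p^z}$ contains the given sets of kinds (a)
and (b).

If $O\subseteq X$ is dense and open, so is $\{p\colon p^z\in O\}$. Since $X$
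is a Baire space, we can fix $p$ so that $p^z\in\Omega(f)$ for all $z\in Z$
and all $f$ among the $\theta_{j,l}$ and the $y_k^{(j)}$ of the given tests.

Consider one of these tests, with $u=\{\sigma_0<\dots<\sigma_n\}$. Along
$\F_{p^z}$, the function
$i\mapsto\chi_{i,j}\bigl(e_u(i)-\sum_k(-1)^ky_k(i)\bigr)$ converges to
$$\psi_j(z)=\sum_lz(u)_l\,\theta_{j,l}[p^z]-\sum_k(-1)^ky_k^{(j)}[p^z].$$
For $j<x(\sigma_0)$ the character $\chi_{i,j}$ vanishes on
$K_{i,x(\sigma_0)}$. So the set (c) for this test belongs to $\F_{p^z}$
unless $z$ lies in
$$B=\{z\in Z\colon\psi_j(z)=0\hbox{ for all }j<x(\sigma_0)\}.$$
We claim that
$$\hbox{$B$ has $2^L$ pairwise disjoint translates in $Z$.}\leqno(\star)$$
This will finish the proof. For $Z$, being abelian, carries a finitely
additive, translation-invariant probability measure defined on all subsets.
By $(\star)$ each $B$ has measure at most $2^{-L}$. So the sets $B$ of the
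given tests do not cover $Z$, and for $z$ outside all of them $\F_{p^z}$ is
the filter we seek.

To prove $(\star)$, let $F'=\{\rho\in F\cap\kappa\colon\rho\ge\sigma_0\}$ and
$s_k=s(y_k)\cup u^k$. By the definition of a test, we can choose for each
$\rho\in F'$ an index $\varphi(\rho)\le n$ with
$\rho\notin s_{\varphi(\rho)}$. Since $\sigma_k\in s_l$ for $l\ne k$, we have
$\varphi(\sigma_k)=k$. Let ${\bf b}_0,\dots,{\bf b}_n$ be the standard basis
of $\Z^{n+1}$. For $v=\{\rho_0<\dots<\rho_n\}\subseteq F\cap\kappa$ put
$$\varepsilon(v)=\det({\bf b}_{\varphi(\rho_0)},\dots,
{\bf b}_{\varphi(\rho_n)})$$
if $v\subseteq F'$, and $\varepsilon(v)=0$ otherwise. Then:
\begin{itemize}
\item[(1)] $\varepsilon(u)=1$;
\item[(2)] $\varepsilon(v)=0$ if $v\subseteq s_k$ for some $k$;
\item[(3)] $\sum_k(-1)^k\varepsilon(w^k)=0$ for $w\in[F']^{n+2}$.
\end{itemize}
Here (2) holds because $\varphi$ omits the value $k$ on $F'\cap s_k$. For
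(3), take the square matrix with rows $(1,{\bf b}_{\varphi(\rho)})$,
$\rho\in w$. Its first column is the sum of the others; expand its
determinant along that column.

Let $m\in\Z^{(\omega)}$ be supported in the interval
$[x(\sigma_0)-L,\,x(\sigma_0))$, and put $z_m(v)=\varepsilon(v)m$. Then
$z_m\in Z$. The defining equation for $w\subseteq F'$ follows from (3). For
any other $w$ we have $x(\min w)\le x(\sigma_0)-L$, so all its terms vanish.

By (2), the points $p^z$ and $p^{z+z_m}$ agree on every $T(y_k^{(j)})$ of this
test and on every $T(\theta_{j,l})$. So Lemma~\ref{indep}(ii) and (1) give
$$\psi_j(z+z_m)-\psi_j(z)=\sum_lm_l\,\theta_{j,l}[p^z].$$
Suppose $m\ne0$ has entries in $\{0,1,-1\}$, and take the least $j$ with
$m_j\ne0$. The right side is then $\pm\theta_{j,j}[p^z]\ne0$. Thus $z$ and
$z+z_m$ cannot both lie in $B$. It follows that the $2^L$ translates $B+z_m$,
where $m$ has entries in $\{0,1\}$, are pairwise disjoint.
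\fin

\section*{Consequences}

Let $R_i$ ($i\in I$) be valuation domains which are not fields, and choose
non-zero non-units $t_i\in R_i$. Theorem~\ref{main} applies both to
$K_i=R_i$, $K_{i,j}=t_i^{j+1}R_i$ and to $K_i=R_i^*$,
$K_{i,j}=1+t_i^{j+1}R_i$. It yields an ultraproduct $S=\prod R_i/D$ and
non-zero elements $r_\sigma=(t_i^{x_\sigma(i)+1})_i/D$ such that
$$r_\sigma^2\hbox{ divides }r_\tau\qquad(\sigma<\tau\le\kappa),
\leqno(\sharp)$$
and such that the additive, respectively multiplicative, chain of
$(r_\sigma)_{\sigma<\kappa}$ has $H^n\ne0$. Since $r_\kappa$ lies in every
$r_\sigma S$, the same conclusion holds over any dense subring of $S$. With
Lemma~\ref{test}(i) we obtain:

\begin{theorem}\label{ultra}
If $I$ is infinite and $\kappa$ is regular with
$\aleph_2\le\kappa\le2^{|I|}$, then there is a non-principal ultrafilter $D$
on $I$ such that every valuation domain dense in $\prod R_i/D$ has a
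non-standard uniserial module $U$ with $\gen U=\kappa$.
\end{theorem}

For uncountable $I$ one can always take $\kappa=\aleph_2$. For countable $I$
the theorem is exactly sharp.

\begin{theorem}\label{spectrum}
Let $\Lambda$ be $\E$, $\hat\Z$ or $\ell^\infty$. There is a non-standard
uniserial $\Lambda$-module $U$ with $\gen U=\kappa$ if and only if $\kappa$
is regular and $\aleph_2\le\kappa\le2^{\aleph_0}$. In particular, CH holds if
and only if every uniserial $\Lambda$-module is standard.
\end{theorem}

\proof
Let $U$ be non-standard over $R=\Lambda_M$, and apply Lemma~\ref{test}(ii).
Then $\kappa$ is regular and $\kappa\le|R|\le2^{\aleph_0}$. By
Lemma~\ref{vanish}(i), every chain of length $\omega$ has $H^1=0$, so
$\kappa$ is uncountable. Hence $R$ is not a discrete valuation ring. By
Proposition~\ref{rings}(i) it is countably complete, and
Lemma~\ref{vanish}(ii) gives $\kappa\ge\aleph_2$.

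Conversely, for $\kappa$ as stated, Theorem~\ref{ultra} and
Proposition~\ref{rings}(ii) give a non-standard uniserial $\Lambda_P$-module
$U$ with $\gen U=\kappa$. Let $M\supseteq P$ be maximal. Since $\Lambda_P$ is
a uniserial $\Lambda_M$-module, so is $U$. It is the union of a strictly
increasing chain of submodules of length $\kappa$, so $\gen U=\kappa$ over
$\Lambda_M$ as well. An isomorphism $U\cong J/A$ over $\Lambda_M$ would
localize to one over $\Lambda_P$. So $U$ is non-standard over $\Lambda$.
\fin

\begin{theorem}\label{injdim}
Let $\Lambda$ be as above, and let $\iota$ be the supremum, over all primes
$P$, of the injective dimension of $\Lambda_P$ as a module over itself. If
$2^{\aleph_0}=\aleph_m$ with $m$ finite, then $\iota=m+1$. If
$2^{\aleph_0}>\aleph_\omega$, then $\iota=\infty$.
\end{theorem}

\proof
Suppose $\aleph_m\le2^{\aleph_0}$, where $m\ge1$. The additive construction,
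with $n=m-1$ and $\kappa=\aleph_m$, gives $R=\Lambda_P$ and $J$ such that
$\Ext^m_R(J,R)\ne0$, by $(**)$. Since $A=r_\kappa J$ is an ideal isomorphic
to $J$, we get $\Ext_R^{m+1}(R/A,R)\ne0$. So $\iota\ge m+1$.

Now suppose $2^{\aleph_0}=\aleph_m$, and let $A$ be a non-principal ideal of
any $R=\Lambda_P$. Then $R$ is countably complete, and $A$ is isomorphic to
some $J$ as in $(*)$ with $\kappa\le\aleph_m$. By $(**)$ and
Lemma~\ref{vanish}(ii), $\Ext_R^{m+2}(R/A,R)=0$. This also holds for
principal $A$, so Baer's criterion gives $\iota\le m+1$.
\fin

The counterexamples of \cite{FS,FSh} to Kaplansky's question have a
nilradical of square zero. For rings of this form over $\E$ the question is
equivalent to the continuum problem.

\begin{theorem}\label{kap}
CH is equivalent to the following statement: if $B$ is a valuation ring with
nilradical $N$, such that $N^2=0$ and $B/N$ is a homomorphic image of $\E$,
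then $B$ is a homomorphic image of a valuation domain.
\end{theorem}

\proof
Assume CH fails. Take $R=\E_{M_D}$ and $(r_\sigma)$ from the multiplicative
construction with $n=1$ and $\kappa=\aleph_2$. By $(\sharp)$,
$P=\bigcap_{\sigma<\kappa}r_\sigma R$ is a non-zero prime. So $V=R/P$ is a
homomorphic image of $\E$, by the proof of Proposition~\ref{rings}. Its
quotient field is $Q=\bigcup r_\sigma^{-1}V$, and
$V/r_\sigma V=R/r_\sigma R$. Hence $V$ has a non-standard divisible uniserial
module $U$.

We finish as in \cite{FS}. The trivial extension $B=V\ltimes U$ is a
valuation ring. Suppose it is a quotient of a valuation domain $S$, and let
$P'$ be the preimage of $U$. Then $P'=P'S_{P'}$, so $P'/P'^2$ is a vector
space over $Q$, of dimension at most one since it is uniserial. It maps onto
$U$, a contradiction.

Assume CH, and let $B$ be given, with $N\ne0$. The valuation domain $V=B/N$
is a quotient of some $\E_M$ by a non-zero prime. So it is countably complete
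and has cardinality $\aleph_1$, and all its uniserial modules are standard by
Lemmas~\ref{test} and~\ref{vanish}. Every element of $B\setminus N$ divides
every element of $N$, so $N$ is a divisible uniserial $V$-module. Therefore
$N\cong Q/A$, where $Q$ is the quotient field of $V$ and $A$ is an ideal.

Both $B$ and $V$ contain $\Q$. The cotangent complex of a valuation domain
over $\Q$ is its module of differentials $\Omega_V$, which is torsion-free
\cite[\S6.5]{GR}. So the square-zero extension $B$ is classified by an
element of $\Ext_V^1(\Omega_V,Q/A)$ \cite[III.1.2]{I}. The module $\Omega_V$
is the union of a continuous chain with torsion-free factors of rank one.
Each non-cyclic factor is isomorphic to some $J$ as in $(*)$ with
$\kappa\le\aleph_1$, and
$$\Ext^1_V(J,Q/A)\cong{\varprojlim}^1\,Q/r_\sigma A=0$$
by Lemma~\ref{vanish}(ii). By Eklof's lemma \cite[XII.1]{EM},
$\Ext_V^1(\Omega_V,Q/A)=0$. Thus $B\cong V\ltimes Q/A$. This is the quotient
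of the valuation domain $V+XQ[[X]]$ by the ideal $XA+X^2Q[[X]]$.
\fin

\section*{Divisible Modules}

The module in the last proof is divisible over a quotient of $\E$.
Divisibility over $\E$ itself calls for a second construction. Let
$\Sigma=\{\delta<\omega_2\colon\cf\delta=\omega_1\}$. The next lemma is the
argument of \cite[Theorem 7]{ES1}, one cardinal higher.

\begin{lemma}\label{diag}
Let $\G$ be a countably complete chain of length $\omega_2$, and let
$N_\delta$ ($\delta\in\Sigma$) be subgroups of $G$ such that:

(a) for every $c\colon\omega_2\to G$ there is $\delta\in\Sigma$ with
$c(\sigma)\in N_\delta$ for all $\sigma<\delta$;

(b) for every $\delta\in\Sigma$ there is a thread $h$ of $\G|\delta$ such
that no $y\in G$ satisfies $h(\sigma)-y\in N_\delta+G_\sigma$ for all
$\sigma<\delta$.

\noindent Then $H^1(\G)\ne0$.
\end{lemma}

\proof
Define a cocycle $e$ by recursion. At stage $\delta$, the part already
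defined is congruent to some $db$, by Lemma~\ref{vanish}(ii). Extend it by
$e(\sigma,\delta)=-b(\sigma)$. If $\delta\in\Sigma$, ask whether there is
$y\in G$ with $e(\sigma,\delta)-y\in N_\delta+G_\sigma$ for all
$\sigma<\delta$. If so, add $h(\sigma)$ to $e(\sigma,\delta)$. The result is
still a cocycle, and by (b) there is now no such $y$. If finally
$e\equiv dc$, take $\delta$ as in (a). Then $y=c(\delta)$ contradicts the
construction.
\fin

\begin{theorem}\label{every}
Let $V$ be a valuation domain, and let $r_\sigma\in V$ ($\sigma<\omega_2$) be
as in $(*)$, with $|r_\sigma V/r_{\sigma+1}V|\ge\aleph_2$ for all $\sigma$.
Then for every non-principal ultrafilter $D$ on $\omega$, the multiplicative
chain of $(r_\sigma)$ over $V^\omega/D$ has $H^1\ne0$.
\end{theorem}

\proof
Write $Y=V^*$ additively, and let $Y_\sigma$ be its subgroup $1+r_\sigma V$.
The chain in question has $G=Y^\omega/D$ and $G_\sigma=Y_\sigma^\omega/D$,
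and it is countably complete.

Let $\Delta$ be a divisible group of cardinality $\aleph_2$ in which all
abelian groups of that cardinality embed. Write it as an increasing union of
subgroups $\Delta_\delta$ ($\delta<\omega_2$) of cardinality $\aleph_1$.
Since $|Y_\sigma/Y_{\sigma+1}|\ge\aleph_2$, there is a homomorphism
$\chi_\sigma\colon Y\to\Delta$ which vanishes on $Y_{\sigma+1}$ and has
$|\chi_\sigma(Y_\sigma)|=\aleph_2$. Let
$$M_\delta=\{y\in Y\colon\chi_\sigma(y)\in\Delta_\delta\hbox{ for all }
\sigma<\delta\},\qquad N_\delta=M_\delta^\omega/D.$$
A representative of an element of $G$ has only countably many components, so
(a) of Lemma~\ref{diag} follows by closing off.

For (b), let $\nu_\alpha$ ($\alpha<\omega_1$) be strictly increasing and
cofinal in $\delta$. Choose $g_\alpha\in Y_{\nu_\alpha}$ with
$\chi_{\nu_\alpha}(g_\alpha)\notin\Delta_\delta$. As in the construction of
an Aronszajn tree \cite[II.5]{K2}, take injections
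$\rho_\beta\colon\beta\to\omega$ ($\beta<\omega_1$), any two of which differ
at only finitely many points of their common domain. The sets
$F_\beta(i)=\{\alpha<\beta\colon\rho_\beta(\alpha)\le i\}$ are finite. For
$\alpha<\beta$ and all large $i$ we have $\alpha\in F_\beta(i)$ and
$F_\beta(i)\cap\alpha=F_\alpha(i)$. Hence
$$h(\nu_\beta)=\Bigl(\sum_{\alpha\in F_\beta(i)}g_\alpha\Bigr)_i\Big/D$$
determines a thread of $\G|\delta$.

Suppose $y=(y_i)/D$ violates (b). Call a finite set $F\subseteq\beta$ a
{\em $\beta$-expansion} of $y_i$ if
$y_i-\sum_{\alpha\in F}g_\alpha\in M_\delta+Y_{\nu_\beta}$. There is at most
one for each $\beta$: if two of them first differ at $\alpha$, then applying
$\chi_{\nu_\alpha}$ gives $\chi_{\nu_\alpha}(g_\alpha)\in\Delta_\delta$.
Moreover $F\cap\alpha$ is an $\alpha$-expansion for $\alpha<\beta$. So the
union of all expansions of $y_i$ has finite proper initial segments, and is
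countable. Choose $\alpha<\omega_1$ which is in no expansion of any $y_i$.
For $D$-almost all $i$, the set $F_{\alpha+1}(i)$ is an expansion of $y_i$
and contains $\alpha$. This is a contradiction.
\fin

Let $\mathfrak b$ and $\mathfrak d$ be the bounding and dominating numbers.
For non-principal $W$, the cofinality of $\omega^\omega/W$ lies between them.
Canjar \cite{C} proved that it equals $\cf\mathfrak d$ for some $W$.

\begin{theorem}\label{div}
(i) If $\mathfrak d=\aleph_1$, every divisible uniserial $\E$-module is
standard.

(ii) If $\cf\mathfrak d=\aleph_2$, there is a non-standard divisible
uniserial $\E$-module.

(iii) If $\mathfrak b=2^{\aleph_0}=\aleph_2<2^{\aleph_1}$, there is one over
$\E_M$ for every maximal ideal $M$ such that $\E_M$ is not a discrete
valuation ring.
\end{theorem}

\proof
(i) For divisible $U$, the values of the $r_\sigma$ in the proof of
Lemma~\ref{test}(ii) are cofinal in the value group. So
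$\gen U\le\mathfrak d$, and Theorem~\ref{spectrum} applies.

(ii) Let $\omega^\omega/W$ have cofinality $\aleph_2$, and let
$V=\cO_0^\omega/W$. Choose $r_\sigma\in V$ ($\sigma<\omega_2$) as in $(*)$
with cofinal values. The residue field of $V$ contains $\C$, and
$2^{\aleph_0}\ge\aleph_2$, so Theorem~\ref{every} applies. Every non-zero
element of $V^\omega/D$ divides some $r_\sigma$, so the type obtained is
divisible. Finally, $V^\omega/D$ is the ultrapower of $\cO_0$ by
$D\otimes W$, so a localization of $\E$ is dense in it.

(iii) Here $R=\E_M$ has cardinality $\aleph_2$, and its quotient field is as
in $(*)$ with $\kappa=\aleph_2$. Let $\G$ be the multiplicative chain, and
write $G$ as an increasing union of subgroups $N_\delta$ of cardinality
$\aleph_1$. Then (a) of Lemma~\ref{diag} holds. For (b) we count, as in
\cite[Theorem 8]{ES1}. With $\nu_\alpha$ as above, choose
$g_\alpha\in G_{\nu_\alpha}\setminus(N_\delta+G_{\nu_{\alpha+1}})$. For each
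$\eta\in2^{\omega_1}$ build a thread $h_\eta$ such that $h_\eta(\nu_\alpha)$
depends only on $\eta|\alpha$ and
$$h_\eta(\nu_{\alpha+1})=h_\eta(\nu_\alpha)+\eta(\alpha)g_\alpha.$$
Countable completeness takes care of the limit steps. No $y$ violates (b) for
two of these threads. Since $|G|<2^{\aleph_1}$, one of them satisfies (b).
\fin

\noindent{\bf Remark.} Parts (i) and (ii) settle the divisible case whenever
$\mathfrak d\le\aleph_2$. We do not know whether $\mathfrak d>\aleph_1$
always suffices.

The hypothesis of (iii) is consistent: over a model of GCH add $\aleph_3$
Cohen subsets of $\omega_1$, and then iterate Hechler forcing $\omega_2$
times. On the other hand, Martin's Axiom gives a non-principal $D$ on
$\omega$ for which all ultraproducts of rings are $2^{\aleph_0}$-saturated
\cite{FN}. The argument of Proposition~\ref{rings} then applies to descending
sequences of fewer than $2^{\aleph_0}$ cosets. So by Lemma~\ref{vanish}(i),
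all uniserial $\E_{M_D}$-modules are standard. Thus the choice of the
ultrafilter in Theorem~\ref{ultra} cannot be dispensed with.

\section*{Gamma Invariants}

Let $J$ be as in $(*)$ with $\kappa$ uncountable, and let $\G$ be the
multiplicative chain. Define $\Gamma(J/R)$ to be the class, modulo the
non-stationary ideal, of
$$E=\{\delta<\kappa\colon H^0(\G|\delta)\ne0\}.$$
For $\kappa=\aleph_1$ this is the invariant of \cite{ES1,ES2}. Say that the
{\em $\Gamma$-criterion holds at $\kappa$} if, whenever $|R|=\gen J=\kappa$,
there is a non-standard uniserial module of type $J/R$ exactly when
$\Gamma(J/R)\ne0$. At $\aleph_1$ this is the form given to Osofsky's
conjecture in \cite{ES1}.

\begin{theorem}\label{L}
Assume V = L. The $\Gamma$-criterion holds at a regular uncountable $\kappa$
if and only if $\kappa$ is not weakly compact.
\end{theorem}

\proof
Write $\G$ additively. If $E$ is disjoint from a closed unbounded set $C$,
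then Lemma~\ref{vanish}(i), applied to $\G|C$, gives $H^1(\G)=0$.

Suppose $E$ is stationary and $\kappa$ is not weakly compact. We follow
R.~B.~Jensen's construction of Suslin trees. In L there are a stationary
$E'\subseteq E$ and closed unbounded sets $C_\delta\subseteq\delta$, for all
limit $\delta<\kappa$, such that each limit point $\gamma<\delta$ of
$C_\delta$ satisfies $\gamma\notin E'$ and $C_\gamma=C_\delta\cap\gamma$ (see
\cite{RJ,BL,BW}). Also $\diamondsuit(E')$ holds. So there are
$c_\delta\colon\delta\to G$ ($\delta\in E'$) such that every
$c\colon\kappa\to G$ extends one of them.

We define a cocycle $e$ by recursion. For $\delta=\tau+1$ let
$e(\tau,\delta)=0$, and $e(\sigma,\delta)=e(\sigma,\tau)$ for $\sigma<\tau$.
For limit $\delta$, define $b_\delta$ on $C_\delta$ to be $0$ at the least
element and at limit points, and by
$b_\delta(\sigma')=b_\delta(\sigma)+e(\sigma,\sigma')$ for consecutive
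elements $\sigma<\sigma'$. We maintain that
$e(\sigma,\gamma)=-b_\gamma(\sigma)$ for limit $\gamma\notin E'$ and
$\sigma\in C_\gamma$. Since $b_\gamma\subseteq b_\delta$ at limit points
$\gamma$ of $C_\delta$, induction along $C_\delta$ shows that
$e\equiv db_\delta$ on $C_\delta$. Therefore
$$e(\sigma,\delta)=e(\sigma,\sigma')-b_\delta(\sigma'),\qquad
\sigma'=\min\bigl(C_\delta\setminus(\sigma+1)\bigr),$$
extends the cocycle in the required way. If $\delta\in E'$ and some $y\in G$
satisfies $e(\sigma,\delta)+c_\delta(\sigma)-y\in G_\sigma$ for all
$\sigma<\delta$, add to $e(\cdot,\delta)$ a thread without a limit. Then no
$y$ does so. By the choice of the $c_\delta$, the cocycle $e$ is not a
coboundary.

Finally let $\kappa$ be weakly compact. Order $\bigoplus_{\sigma<\kappa}\Z$
anti-lexicographically. Let $R$ be the valuation ring of
$\mathbb F_2(X_\sigma\colon\sigma<\kappa)$ in which the values of the
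$X_\sigma$ are the basis elements, and let $r_\sigma=X_\sigma$. If $\nu_k$
($k\in\omega$) increases to $\delta$, the partial sums of $1+\sum_kX_{\nu_k}$
give a thread without a limit, because the Hahn expansion of an element of
$R$ involves only finitely many variables. So $\Gamma(J/R)\ne0$.

Hahn expansions also show that
$|G/G_\sigma|\le2^{|\sigma|+\aleph_0}<\kappa$. Given a cocycle $e$, form the
tree with levels $G/G_\sigma$, in which the predecessor of $c+G_\tau$ at
level $\sigma$ is $c-e(\sigma,\tau)+G_\sigma$. By weak compactness it has a
branch of length $\kappa$, and so $e$ is a coboundary.
\fin

\section*{Absoluteness}

The explicitly non-standard modules of \cite{ES2} remain non-standard in
every extension of the universe which preserves $\aleph_1$. Those of
Theorem~\ref{ultra} have the corresponding property one cardinal higher: over
the same ring, they remain non-standard in every extension in which
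$\cf\kappa\ge\aleph_2$. The sets $s(y)$ stay countable, and condition (c) in
the proof of Theorem~\ref{main} concerns only finitely many ground-model
elements at a time. So Lemma~\ref{free}, applied in the extension to a
cofinal subset of $\kappa$, defeats any new trivialization.

Over $\E$, $\hat\Z$ and $\ell^\infty$, preserving $\aleph_1$ is never enough.
Collapse $2^{\aleph_0}$ to $\aleph_1$ with countable conditions. No countable
sequences are added, so the three rings are unchanged, and CH holds in the
extension. By Theorem~\ref{spectrum}, all their uniserial modules have become
standard.

\end{document}
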